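\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\WB{\mathrm{WB}}
\def\cO{\mathcal O}
\def\cS{\mathscr S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\begin{document}
\title{Converse theorems for weighted Birkhoff averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weighted Birkhoff averages converge very fast on Diophantine tori, and fast convergence is widely used as a numerical test of regularity. We study what it implies for an arbitrary orbit. Uniform convergence at every polynomial rate on the bundle of tangent frames, together with zero Lyapunov exponents, forces a compact invariant set to be a finite union of smooth Diophantine tori, in any dimension. For analytic maps and observables, an error smaller than every $\exp(-cN^{1/(m+2)})$ along a single orbit forces its limit set to have Hausdorff dimension at most $m-1$, and this rate is sharp. On surfaces, the rate attained on typical KAM circles forces zero topological entropy. In contrast, every horseshoe contains minimal sets of almost full entropy on which the averages of all analytic observables converge at a stretched exponential rate. Thus exponential convergence does not exclude chaos, but a large enough exponent does.
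\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Birkhoff's theorem allows one to compute the integral of an observable $f$ from a single orbit of a map $T$, but it comes with no rate \cite{Kre}. Even for a smooth observable of a Diophantine rotation, the error after $N$ iterates is of order $1/N$. A remedy, which goes back to Laskar \cite{Las}, is to damp the two ends of the orbit segment. Let
\[
w(u):=C_*\exp\Big(-\frac1{u(1-u)}\Big)\ \text{ for }0<u<1,\qquad w(u):=0\ \text{ otherwise},
\]
where $C_*$ is chosen so that $\int w=1$. For $N\geqslant2$, the weighted Birkhoff average is
\begin{equation}\label{WB}
\WB_N(f)(x):=\frac1{A_N}\sum_{n=0}^{N-1}w\Big(\frac nN\Big)f(T^nx),\qquad A_N:=\sum_{n=0}^{N-1}w\Big(\frac nN\Big).
\end{equation}
Das and Yorke \cite{DY} proved that on a smooth Diophantine torus \eqref{WB} converges faster than any power of $N$, for every smooth $f$. Tong and Li \cite{TL} proved that for analytic data the error is $\cO(\exp(-cN^\xi))$ with some $\xi>0$. Following them, we call this \emph{exponential convergence}, and we call $\xi$ the \emph{exponent}. The rates for toral translations are now well understood, including lower bounds \cite{TLopt}.

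In computations these results are mostly used backwards. One does not know beforehand that an orbit is quasiperiodic, and one declares it regular if \eqref{WB} converges fast and chaotic otherwise \cite{SM,DM,RB}. The theorems above assume the torus, so they do not justify this inference. Duignan and Meiss \cite[Section 3]{DM} observe numerically that chaotic orbits do not converge fast, and Ruth and Bindel \cite[Section II]{RB} record the converse as an open problem. It splits into three questions.

\begin{itemize}
\item[(\textbf{Q1})] \textit{Can the existence of a smooth invariant torus be deduced from fast convergence?}
\item[(\textbf{Q2})] \textit{What does the exponent along one orbit say about the dimension and the entropy of that orbit?}
\item[(\textbf{Q3})] \textit{Can a chaotic orbit converge exponentially for all analytic observables?}
\end{itemize}

We answer these questions for maps. In (\textbf{Q1}) and (\textbf{Q2}) we assume no closeness to an integrable system and no hyperbolicity, and the orbit need not be typical. Fourier series and small divisors, which drive the direct theory, are therefore not available.

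Section \ref{sec2} treats (\textbf{Q1}). The answer is positive in every dimension if the observables may depend on a tangent frame and the Lyapunov exponents vanish (Theorem \ref{T1}). Section \ref{sec3} treats exponential rates. It gives a sharp bound for the dimension of a limit set in terms of the exponent (Theorem \ref{T2}). It then shows that on a surface any exponent above $1/4$ excludes entropy (Theorem \ref{T3}), whereas typical KAM circles reach every exponent below $1/3$. Finally, the answer to (\textbf{Q3}) is positive (Theorem \ref{T4}): on a surface, sets of positive entropy reach every exponent below $1/6$. The proofs occupy Section \ref{sec4}, and the facts about $w$ that they need are in the Appendix.

\section{Convergence at every polynomial rate}\label{sec2}

In this section $T$ is a $C^\infty$ diffeomorphism of a Riemannian manifold $M$ of dimension $d$. An invariant set is a nonempty set $K$ with $T(K)=K$, and $\|\cdot\|_K$ is the supremum norm on $K$. We write $\cO(N^{-\infty})$ for a quantity that is $\cO(N^{-k})$ for every $k$.

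\begin{definition}[Super-convergent set]
A compact invariant set $K$ is super-convergent if for each $f\in C^\infty(M)$ there is a number $\mu(f)$ such that $\|\WB_N(f)-\mu(f)\|_K=\cO(N^{-\infty})$.
\end{definition}

\begin{remark}\label{minimal}
In this case $\mu$ is the only invariant probability measure on $K$, as one sees by integration. It has full support. Indeed, if $y\in K\setminus\supp\mu$, take $f\geqslant0$ with $f(y)=1$ and $\mu(f)=0$; then $\WB_{2N}(f)(T^{-N}y)\geqslant c/N$. Hence $K$ is minimal.
\end{remark}

\begin{definition}[Diophantine set]
A compact invariant set is Diophantine if it consists of $p\geqslant1$ disjoint, smoothly embedded tori of some dimension $m\geqslant0$, which are cyclically permuted by $T$, and on each of which $T^p$ is $C^\infty$ conjugate to the translation by a vector $\rho$ satisfying
\begin{equation}\label{dio}
\dist(k\cdot\rho,\Z)\geqslant\alpha|k|^{-\tau},\qquad 0\ne k\in\Z^m,
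\end{equation}
for some $\alpha,\tau>0$. The case $m=0$ is that of a periodic orbit.
\end{definition}

Diophantine sets are super-convergent \cite{DY,RB}. The literal converse is false by Theorem \ref{T4} below, so we bring in the derivative of $T$. Let $\widehat M$ be the bundle of orthonormal frames of $M$. For a frame $\mathbf e$, the Gram--Schmidt process gives
\[
DT\,\mathbf e=\widehat T(\mathbf e)\,R(\mathbf e),
\]
where $\widehat T(\mathbf e)$ is an orthonormal frame and $R(\mathbf e)$ is upper triangular with positive diagonal entries $b_1(\mathbf e),\dots,b_d(\mathbf e)$. The map $\widehat T$ is a diffeomorphism of $\widehat M$. The time averages of the functions $\log b_i$ are the Lyapunov exponents of $T$, and this is the usual way to compute them \cite{BGGS}. For a compact $\widehat T$-invariant set $\widehat K\subset\widehat M$ we consider the following hypothesis.

\medskip
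(\textbf{H1})\ $\widehat K$ is super-convergent for $\widehat T$, and $\mu(\log b_i)=0$ for $1\leqslant i\leqslant d$.

\begin{theorem}[Super-convergence produces the torus]\label{T1}
Assume (\textbf{H1}). Then $\widehat K$ is a Diophantine set for $\widehat T$, and its projection to $M$ is a Diophantine set for $T$.
\end{theorem}

Some comments are in order.

\begin{itemize}
\item[(1)] The set is only assumed to be compact. Its manifold structure, the smooth conjugacy and the arithmetic condition are all part of the conclusion. No invariant form and no twist condition are required.

\item[(2)] The theorem applies to a single bounded orbit of frames if the convergence is uniform with respect to the starting point on that orbit. Its $\omega$-limit set is then super-convergent by continuity.

\item[(3)] The condition on the exponents cannot be dropped. The automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of $\T^2$ has a constant invariant orthonormal frame. Attaching it to the sets of Theorem \ref{T4} gives super-convergent subsets of $\widehat M$ with positive entropy.

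\item[(4)] Katok's conjecture asserts that a diffeomorphism of a closed connected manifold, for which every smooth function is smoothly cohomologous to a constant, is smoothly conjugate to a Diophantine translation. Such a manifold is a super-convergent set. We do not prove the conjecture, since (\textbf{H1}) involves frames. The last step of our proof uses its affine case, due to Flaminio, Forni and Rodriguez Hertz \cite{FFRH}.
\end{itemize}

For area-preserving maps we obtain a characterization of KAM circles.

\begin{corollary}\label{C1}
Let $T$ be a $C^\infty$ area-preserving diffeomorphism of $\R^2$ or $\T\times\R$. An infinite compact invariant set is a cycle of smooth circles with Diophantine rotation if and only if it is the projection of a set satisfying (\textbf{H1}).
\end{corollary}

\section{Convergence at exponential rates}\label{sec3}

Now $M$ is a connected real analytic manifold of dimension $d$. We use only observables on $M$.

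\subsection{The exponent bounds the dimension}
Let $T:M\to M$ be real analytic, not necessarily invertible. Let $x$ be a point whose forward orbit is relatively compact, and let $\omega(x)$ be its $\omega$-limit set. The next hypothesis involves the point $x$ alone and asks for no uniformity.

\medskip
(\textbf{H2})$_\xi$\ For each real analytic $f$ on $M$ there is a number $\mu(f)$ such that
\[
\WB_N(f)(x)-\mu(f)=\cO\big(\exp(-cN^\xi)\big)\quad\text{for every }c>0.
\]

In particular, (\textbf{H2})$_\xi$ holds if every $f$ converges with an exponent larger than $\xi$. Recall that a subset of $\C^m$ is \emph{pluripolar} if some plurisubharmonic function $u\not\equiv-\infty$ on $\C^m$ equals $-\infty$ on it.

\begin{theorem}[Universal speed limit]\label{T2}
Let $m\geqslant1$ be an integer, and assume (\textbf{H2})$_\xi$ with $\xi=1/(m+2)$. Then $\Phi(\omega(x))$ is pluripolar in $\C^m$ for every real analytic map $\Phi:M\to[-1,1]^m$. Moreover,
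\[
\dim_H\omega(x)\leqslant m-1.
\]
\end{theorem}

\begin{remark}\label{sharp}
The theorem is sharp for every $m$. For a translation of $\T^m$ satisfying \eqref{dio} and an analytic $f$, Lemma \ref{Lw}(ii) bounds the error by
\[
C\sum_{k\ne0}\exp\Big(-c|k|-c\sqrt{N|k|^{-\tau}}\Big)=\cO\big(\exp(-c'N^{1/(\tau+2)})\big);
\]
compare \cite{TL,TLopt}. Badly approximable vectors have $\tau=m$. So ``every $c$'' in (\textbf{H2})$_\xi$ cannot be replaced by ``some $c$''.
\end{remark}

\begin{remark}
The lower bounds in \cite{TLopt} concern toral translations and come from near resonances. Theorem \ref{T2} shows that no orbit of any analytic map, with a limit set of dimension above $m-1$, does better than the best translations of $\T^m$. Slow observables are then the rule, because the fast ones form a proper linear subspace.
\end{remark}

\subsection{The exponent of KAM circles excludes entropy}
Sets of positive entropy can have arbitrarily small dimension, so the dimension bound does not exclude them. Pluripolarity does.

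\begin{theorem}\label{T3}
Let $T$ be a real analytic diffeomorphism of a surface, and let $x$ have a relatively compact forward orbit. Assume (\textbf{H2})$_{1/4}$. Then $T$ has zero topological entropy on $\omega(x)$.
\end{theorem}

By Remark \ref{sharp}, an invariant circle on which $T$ is analytically conjugate to a typical rotation satisfies (\textbf{H2})$_\xi$ for all $\xi<1/3$. Thus any exponent in $(1/4,1/3)$ separates these circles from all orbits whose limit set carries entropy, with no exceptional set of initial points.

\subsection{Chaotic sets with exponential convergence}

\begin{definition}[Horseshoe]
Let $\sigma$ be the shift on $\Sigma=\{1,\dots,\kappa\}^\Z$, where $\kappa\geqslant2$. A diffeomorphism $T$ has a horseshoe of entropy $h=r^{-1}\log\kappa$ if there is an injective H\"older map $\pi:\Sigma\to M$ with $T^r\circ\pi=\pi\circ\sigma$.
\end{definition}

\begin{theorem}\label{T4}
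Let $T$ have a horseshoe of entropy $h$. Let $\varepsilon>0$ and $0<\xi<1/(d+4)$. Then there is a super-convergent set $K$, with topological entropy larger than $h-\varepsilon$, such that
\[
\|\WB_N(f)-\mu(f)\|_K=\cO\big(\exp(-N^\xi)\big)
\]
for every real analytic $f$ on $M$.
\end{theorem}

If a $C^2$ surface diffeomorphism has entropy $h>0$ on a compact invariant set, then it has horseshoes of entropy arbitrarily close to $h$ (Katok's theorem, see \cite[Supplement]{KH}). Together with Theorems \ref{T3} and \ref{T4}, this gives the following.

\begin{corollary}\label{C2}
Let $T$ be a real analytic surface diffeomorphism with a compact invariant set of positive entropy. Bounded orbits that satisfy (\textbf{H2})$_\xi$ and have a limit set of positive entropy exist for every $\xi<1/6$, and for no $\xi\geqslant1/4$.
\end{corollary}

We do not know where in $[1/6,1/4]$ the threshold lies.

\section{Proof of results}\label{sec4}

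\subsection{Proof of Theorem \ref{T1}}
The idea is to compare the averages along two nearby orbits. This shows that $\mu$ is infinitesimally invariant in the direction joining them. A set that is invariant along all of its secant directions must be a manifold.

First note that $\widehat M$ has a global smooth frame in which $D\widehat T$ is upper triangular. Indeed, $\widehat M$ is the bundle of oriented complete flags. Its vertical tangent space at $\mathbf e$ is the space of $d\times d$ matrices modulo the upper triangular ones, and $D\widehat T$ acts on it by conjugation with $R(\mathbf e)$. Take the elementary matrices $e_{ij}$ with $i>j$, ordered by increasing $i-j$, followed by the horizontal lifts of the vectors of $\mathbf e$. In this frame $D\widehat T$ is upper triangular, with diagonal entries $b_i/b_j$ and $b_i$. These are positive, and their logarithms have zero mean.

Until Step 8 we write $S=\widehat T$, $K=\widehat K$, $D=\dim\widehat M$ and $\mathcal Uf=f\circ S$. All $C^r$ norms are taken on a fixed compact neighbourhood of $K$.

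\step1 \emph{The cohomological equation.}
Let $f\in C(K)$ satisfy $\|\WB_N(f)\|_K=\cO(N^{-\infty})$. We have $1-\WB_N=(1-\mathcal U)Q_N$, where $Q_N$ is a polynomial in $\mathcal U$ of degree less than $N$, with nonnegative coefficients of sum at most $N$. Put $f_0=f$ and $f_j=\WB_{2^j}(f_{j-1})$. The operators $\WB_N$ are commuting contractions, so $\|f_j\|_K\leqslant\|\WB_{2^j}(f)\|_K$. Hence $u=\sum_{j\geqslant1}Q_{2^j}f_{j-1}$ converges uniformly, and $u-u\circ S=f$. Truncating the series gives
\begin{equation}\label{trunc}
\Big\|u-\sum_{n=0}^Nc_{n,N}\,f\circ S^n\Big\|_K=\cO(N^{-\infty}),\qquad c_{n,N}\geqslant0,\quad\sum_nc_{n,N}\leqslant N.
\end{equation}

\step2 \emph{Polynomial growth.}
Apply Step 1 to the logarithms of the diagonal entries of $DS$. It follows that their products along orbits in $K$ are bounded above and below. Since $DS$ is triangular, we get $\|DS^n\|\leqslant L:=CN^{D-1}$ on $K$ for $0\leqslant n\leqslant N$.

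Let $y\in K$ and $z=\exp_y\zeta$, with $|\zeta|\leqslant c/(NL^2)$. We work in exponential charts along the orbit of $y$. Variation of constants and induction on $n\leqslant N$ give $\dist(S^nz,S^ny)\leqslant2L|\zeta|$, with a linearization error $\cO(NL^3|\zeta|^2)$. They also give the bound $2L$ for products of consecutive derivatives along this piece of the orbit of $z$. The derivatives of order $r\geqslant2$ satisfy the same linear recursion, with a source that is polynomial in the derivatives of lower order. So there are constants $A$ and $A(r)$ such that, for large $N$, $|\zeta|\leqslant N^{-A}$ and $0\leqslant n\leqslant N$,
\begin{equation}\label{lin}
\big|\exp_{S^ny}^{-1}(S^nz)-DS^n(y)\zeta\big|\leqslant N^A|\zeta|^2,\qquad\|D^rS^n(z)\|=\cO(N^{A(r)}).
\end{equation}
We take $A\geqslant2D$.

\step3 \emph{A substitute for smooth functions on $K$.}
Let $\cS$ be the set of $g\in C(K)$ with the following property. For all $r$ and $k$ there are smooth functions $g_N$ such that
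\[
\|g_N\|_{C^r}=\cO(N),\qquad\|g-g_N\|_K=\cO(N^{-k}).
\]
By reindexing, we obtain the same class if $\cO(N)$ is replaced by $\cO(N^a)$, where $a$ may depend on $r$ but not on $k$. Thus a smooth function of finitely many elements of $\cS$ belongs to $\cS$, and $\mathcal U\cS\subset\cS$. We claim that
\begin{equation}\label{cob}
\text{each $g\in\cS$ can be written as }\ g=\mu(g)+u-u\circ S\ \text{ with $u\in\cS$ and $\mu(u)=0$}.
\end{equation}
Assume $\mu(g)=0$. By the Banach--Steinhaus theorem, for each $k$ there is an $r$ such that $\|\WB_N(f)-\mu(f)\|_K\leqslant CN^{-k}\|f\|_{C^r}$ for smooth $f$. Taking $f=g_N$ shows that $\|\WB_N(g)\|_K=\cO(N^{-\infty})$. So Step 1 provides a continuous solution $u$.

Choose cutoffs $\chi_N$ that equal $1$ on $K$, are supported within distance $N^{-A}$ of $K$, and satisfy $\|\chi_N\|_{C^r}=\cO(N^{Ar})$. Put $u_N=\chi_N\sum_nc_{n,N}\,g_N\circ S^n$. By \eqref{trunc}, $\|u-u_N\|_K=\cO(N^{1-k})$. By \eqref{lin}, $\|u_N\|_{C^r}=\cO(N^a)$ with $a$ independent of $k$. Thus $u\in\cS$, and subtracting $\mu(u)$ proves \eqref{cob}.

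\step4 \emph{Reduction of the derivative.}
By \eqref{cob}, a diagonal change of frame with entries in $\cS$ makes the diagonal of $DS$ equal to $1$ on $K$. Suppose that the superdiagonals before the $l$-th are constant. Change the frame by $I+X$, where $X$ is supported on the $l$-th superdiagonal. This leaves the earlier superdiagonals unchanged and adds $X-X\circ S$ to the $l$-th, which can therefore be made constant by \eqref{cob}. We end with isomorphisms $E(y):\R^D\to T_y\widehat M$, with coefficients in $\cS$, and a constant unipotent matrix $U$, such that
\begin{equation}\label{red}
DS(y)E(y)=E(Sy)U,\qquad y\in K.
\end{equation}

\step5 \emph{Secant directions.}
For smooth $f$, define the row vector $\ell_f=\int df\,E\,d\mu$. By \eqref{red}, $\ell_{f\circ S}=\ell_fU$. Put
\[
V:=\bigcap_f\ker\ell_f\subset\R^D.
\]
Let $y,z\in K$ be at a small distance $\delta$, and write $z=\exp_y(E(y)v)$. We claim that
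\begin{equation}\label{secant}
\dist(v,V)=\cO(\delta^{3/2}),
\end{equation}
uniformly in $y$ and $z$.

Fix $f$, and let $g=df\,E$, a row vector with entries in $\cS$. Take $N=\lfloor\delta^{-1/(2A+2D)}\rfloor$. By \eqref{lin} and \eqref{red},
\begin{equation}\label{diff}
f(S^nz)-f(S^ny)=g(S^ny)U^nv+\cO(N^A\delta^2),\qquad0\leqslant n\leqslant N.
\end{equation}
Consider the operator $\mathcal L\gamma=\gamma-(\gamma\circ S)U$ on row vectors with entries in $\cS$ and zero mean. It differs from $1-\mathcal U$ by a nilpotent operator that commutes with $\mathcal U$. The operator $1-\mathcal U$ is bijective on this space, by \eqref{cob} and minimality, so $\mathcal L$ is bijective too. Hence for every $k$ we can write $g=\ell_f+\mathcal L^k\gamma_k$.

It follows that, up to sign, $(g(S^ny)-\ell_f)U^nv$ is the $k$-th difference of the sequence $\gamma_k(S^ny)U^nv$. Summing by parts $k$ times shows that its weighted average is $\cO(N^{D-k})$. The weighted average of the left side of \eqref{diff} is $\cO(N^{-\infty})$. Therefore
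\[
\ell_f\,\overline U_Nv=\cO(N^{-\infty})+\cO(N^A\delta^2),\qquad\overline U_N:=A_N^{-1}\sum_nw(n/N)U^n.
\]
Now $\overline U_N=I+\sum_{1\leqslant i<D}\cO(N^i)(U-I)^i$. So its inverse is a combination of $I,U,\dots,U^{D-1}$ with coefficients $\cO(N^D)$. Applying the last estimate to $f,f\circ S,\dots,f\circ S^{D-1}$ gives $\ell_fv=\cO(\delta^{3/2})$. Finitely many $\ell_f$ define $V$, so \eqref{secant} follows.

\step6 \emph{$K$ is a smooth submanifold.}
Let $m=\dim V$. If $m=0$, then $K$ is finite by \eqref{secant}, so it is a periodic orbit. Assume $m\geqslant1$. Fix $y_0\in K$ and choose coordinates $(p,q)\in\R^m\times\R^{D-m}$ centred at $y_0$, in which $E(y_0)V=\R^m\times\{0\}$. By \eqref{secant}, near $y_0$ the set $K$ is the graph of a Lipschitz map $\varphi$ over a closed set $Y\subset\R^m$ containing $0$.

Suppose that $0$ is not an interior point of $Y$. Take $p_0\notin Y$ very close to $0$, and let $p_1$ be a nearest point of $Y$. After moving $p_0$ halfway to $p_1$, this nearest point is unique. Then $f=-|p-p_0|^2$ has a strict local maximum on $K$ at $y_1=(p_1,\varphi(p_1))$. Since $E(y_1)V$ projects onto $\R^m$, there is $e\in V$ with $df\,Ee>0$ near $y_1$.

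Choose a smooth nondecreasing $\chi$ that vanishes on $(-\infty,f(y_1)-\epsilon]$ and has $\chi'(f(y_1))>0$. Let $F$ be $\chi\circ f$ times a fixed cutoff that equals $1$ near $y_1$ and has small support. If $\epsilon$ is small, then $dF\,Ee$ is nonnegative on $K$ and positive at $y_1$. Since $\mu$ has full support, $\ell_Fe>0$. This contradicts $e\in V$.

Thus $\varphi$ is defined near $0$. By \eqref{secant} it is $C^1$, and $T_yK=E(y)V$. In particular $D\varphi$ is a smooth function of $y$ and of the entries of $E(y)$. Suppose that $K$ is of class $C^s$ for a real number $s\geqslant1$, and let $g\in\cS$. The differences $g_{2N}-g_N$ have $C^s$ norm $\cO(N)$ on $K$, and supremum norm $\cO(N^{-k})$ with $k$ as large as we wish. By interpolation, $g\in C^{s-1/4}(K)$. Hence $K$ is of class $C^{s+1/2}$. It follows that $K$ is smooth and that $\cS=C^\infty(K)$.

\step7 \emph{$K$ is Diophantine.}
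The fields $X_e=Ee$, for $e\in V$, form a smooth parallelism of $K$. By \eqref{red}, $UV=V$ and $S_*X_e=X_{Ue}$. Write $[X_e,X_{e'}](y)=E(y)\,\mathbf c_y(e,e')$. Then
\[
\mathbf c_{S^ny}(e,e')=U^n\mathbf c_y(U^{-n}e,U^{-n}e').
\]
The right side is a polynomial in $n$ and the left side is bounded, so both are constant. By minimality, $\mathbf c_y$ does not depend on $y$.

So the fields $X_e$ form a Lie algebra, and $U$ is an automorphism of it. They integrate to a transitive, locally free action of a simply connected Lie group $G$ on a component $K_0$ of $K$. Thus $K_0=G/\Gamma$ for a cocompact lattice $\Gamma$. If $p$ is the number of components of $K$, then $S^p$ is an affine diffeomorphism of $K_0$.

Extend a function $f\in C^\infty(K_0)$ of zero mean by zero to $K$. Summing \eqref{cob} over $p$ iterates gives $f=u-u\circ S^p$ on $K_0$, with $u$ smooth. So the invariant distributions of $S^p|_{K_0}$ form a space of dimension one. By \cite[Theorem 1.2]{FFRH}, an affine diffeomorphism of a connected homogeneous space of finite volume either is smoothly conjugate to an ergodic toral translation, or has infinitely many independent invariant distributions. Hence $S^p|_{K_0}$ is conjugate to a translation. Its cohomological equation is smoothly solvable for every smooth function of zero mean, and by Fourier series this is equivalent to \eqref{dio}.

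\step8 \emph{The projection.}
We may identify $\widehat K$ with the group $\mathbb G=\T^m\times\Z/p\Z$, and $\widehat T$ with the translation by $(\rho/p,1)$, whose multiples are dense. The projection becomes a smooth equivariant map $\psi:\mathbb G\to M$. Let $H$ be its group of periods. If $\psi(a)=\psi(a')$, then equivariance and density give $a-a'\in H$. In the same way, if $D\psi(a)v=0$ at one point $a$, then this holds at all points, so $v$ is tangent to $H$. Thus $\psi$ induces an embedding of $\mathbb G/H$. Characters of $\mathbb G/H$ are characters of $\mathbb G$, so the quotient translation is again Diophantine. This proves Theorem \ref{T1}.

\subsection{Proof of Corollary \ref{C1}}
An infinite Diophantine subset of the plane or the cylinder has $m=1$, so Theorem \ref{T1} gives one implication. Conversely, take a frame whose first vector is tangent to one of the circles. Its orbit closure is a finite cover of the cycle. This cover is a Diophantine set, hence super-convergent. On it $\log b_1$ has zero mean, because the return map is smoothly conjugate to a rotation. Finally $b_1b_2=1$ by area preservation.

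\subsection{Proof of Theorem \ref{T2}}
We first give the idea. Let $y_n=\Phi(T^nx)$, and let $N$ be a small multiple of $\lambda^{m+2}$. We show that on the time scale $N$, the polynomials in $y_n$ of degree about $\lambda$ are almost exactly uncorrelated with $\lambda^2$ slow functions of $n$. This gives $\lambda^{m+2}$ products, sampled at fewer than $\lambda^{m+2}$ relevant times. So some combination of them vanishes, and this produces a polynomial that is extremely small on the limit set. The main work is to pass from the single weight $w$ to the slow functions.

Let $\mathcal A$ be the Banach algebra of series $f=\sum_\alpha c_\alpha y^\alpha$ in $m$ variables with $\|f\|=\sum_\alpha|c_\alpha|2^{|\alpha|}<\infty$. For $f\in\mathcal A$ and $j=0,1,2$, the function $f\circ\Phi\circ T^j$ is analytic on $M$. Its weighted averages for different $j$ differ by $\cO(1/N)$, so they have a common limit, which we now denote by $\mu(f)$. It is given by a probability measure $\mu$ on $[-1,1]^m$. By (\textbf{H2})$_\xi$ and the Banach--Steinhaus theorem, for every $c>0$ there is $B_c$ such that
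\begin{equation}\label{hyp}
\Big|\sum_nw(n/N)\big(f(y_{n+j})-\mu(f)\big)\Big|\leqslant B_c\|f\|e^{-cN^\xi},\qquad N\geqslant1,\quad j=0,1,2.
\end{equation}
Below, $C$ denotes constants that depend only on $m$.

\begin{lemma}\label{Lkey}
Fix $0<\delta<1$ and $\Lambda\geqslant1$. For every sufficiently large integer $\lambda$ the following holds, with $N=\delta\lambda^{m+2}$ and $v_n=\log(n/N)$. For all $f\in\mathcal A$ and all real $|\tau|\leqslant\lambda^2$,
\[
\Big|\sum_{n\geqslant1}e^{-\lambda v_n^2+i\tau v_n}\big(f(y_n)-\mu(f)\big)\Big|\leqslant e^{-\Lambda\lambda}\|f\|.
\]
\end{lemma}

\begin{proof}
Assume $\|f\|=1$; all estimates will be uniform in $f$. Put $a_n=f(y_n)-\mu(f)$ for $n\geqslant4$, and $a_n=0$ for $n\leqslant3$. The omitted terms change \eqref{hyp} by $\cO(e^{-N/3})$, and they change the sum in the lemma by $\cO(e^{-\lambda\log^2(N/3)})$. So we may ignore them. Let $(\Delta a)_n=a_{n+1}-a_n$, and define
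\[
G_j(t):=\sum_{n\geqslant1}w(n/t)(\Delta^ja)_n\quad(j=0,1,2),\qquad Z(s):=\sum_{n\geqslant1}a_nn^{-s}.
\]

\step1 \emph{Real lengths.}
We claim that $G_j(t)=\cO(e^{-ct^\xi})$ for every $c$, as $t\to\infty$ through real values. For integer $t$ this is \eqref{hyp}. In general, interpolate $G_j$ at the $k=\lceil ct^\xi\rceil$ consecutive integers starting from $\lfloor t\rfloor$. At $t$, the Lagrange basis polynomials are bounded by the numbers $\binom{k-1}{i}$. So the interpolating polynomial is $\cO(2^ke^{-2ct^\xi})$ there. By Lemma \ref{Lw}(i), the interpolation error is at most $Ct(Ck^2/t)^k$. Since $\xi<1/2$, the claim follows.

Consequently $F_j(s):=\int_1^\infty G_j(t)t^{-s-1}dt$ is entire. Let $N_0=\delta_0\lambda^{m+2}$, where $0<\delta_0<\delta$ will be fixed in Step 4. For $t\geqslant1$ and $0\leqslant\beta\leqslant2\lambda$ we have
\[
t^\beta\leqslant N_0^\beta\exp\big(\beta\xi^{-1}(t/N_0)^\xi\big)\leqslant N_0^\beta\exp\big(2\xi^{-1}\delta_0^{-\xi}t^\xi\big).
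\]
Hence there is $B\geqslant1$, depending on $\delta_0$ but not on $\lambda$, such that
\begin{equation}\label{Fb}
|F_j(s)|\leqslant BN_0^\beta\qquad\text{for }\re s\geqslant-\beta,\quad0\leqslant\beta\leqslant2\lambda.
\end{equation}

\step2 \emph{$Z$ is entire.}
Let $W(s)=\int_0^1w(u)u^{s-1}du$, and write $(s)_r=s(s+1)\cdots(s+r-1)$. For $\re s>1$, termwise integration and summation by parts give
\[
F_j(s)=W(s)\sum_{n\geqslant1}(\Delta^ja)_nn^{-s}=W(s)\,(s)_j\sum_{n\geqslant4}a_n\int_{[0,1]^j}(n-\theta_1-\dots-\theta_j)^{-s-j}d\theta.
\]
In particular $Z=F_0/W$ is meromorphic on $\C$. Replace $s$ by $s-j$ and expand the integrand by Taylor's formula to order $k$. On $\re s>1-k$ we obtain
\begin{equation}\label{id}
F_j(s-j)=W(s-j)\,(s-j)_j\Big(Z(s)+\sum_{r=1}^{k-1}c_{j,r}\,(s)_rZ(s+r)+R_{j,k}(s)\Big).
\end{equation}
Here $0\leqslant c_{j,r}\leqslant2^r/r!\leqslant2$. The remainder $R_{j,k}$ is holomorphic, and $|R_{j,k}(s)|\leqslant C|(s)_k|$ for $\re s\geqslant3/2-k$.

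If $Z$ has a pole, then it has a pole $s_0$ such that $s_0+1,s_0+2,\dots$ are regular points. This pole is not real, because $W>0$ on $\R$. By \eqref{id}, $W(s_0-j)=0$ for $j=0,1,2$, which contradicts Lemma \ref{LW}.

\step3 \emph{The size of $Z$.}
For $1\leqslant k\leqslant\lambda$, let $z_k$ be the supremum of $|Z(s)|$ over the set
\[
\tfrac32-k\leqslant\re s<\tfrac52-k,\qquad\dist(s,\Z)\geqslant\tfrac12,\qquad|\im s|\leqslant2\lambda^2.
\]
For $s$ in this set, Lemma \ref{LW} provides $j\in\{0,1,2\}$ with $|W(s-j)(s-j)_j|\geqslant C^{-\lambda}$. Also $|(s)_r|\leqslant(3\lambda^2)^r$ for $r\leqslant k$. Thus \eqref{Fb} and \eqref{id} give
\[
z_k\leqslant BC^\lambda N_0^{k+1}+2\sum_{r=1}^{k-1}(3\lambda^2)^rz_{k-r}+C(3\lambda^2)^k.
\]
Since $\lambda^2/N_0\to0$, induction on $k$ shows that, for large $\lambda$,
\begin{equation}\label{Zb}
z_k\leqslant2BC^\lambda N_0^{k+1},\qquad1\leqslant k\leqslant\lambda.
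\end{equation}

\step4 \emph{Moving the contour.}
By Fourier inversion,
\[
\sum_na_ne^{-\lambda v_n^2+i\tau v_n}=\frac1{2i\sqrt{\pi\lambda}}\int_{\re s=3/2}\exp\Big(\frac{(s+i\tau)^2}{4\lambda}\Big)N^sZ(s)\,ds.
\]
Move the part with $|\im s|\leqslant2\lambda^2$ to the line $\re s=3/2-\lambda$. On the two horizontal segments and the two remaining rays, the Gaussian factor is at most $\exp(\lambda/4-(\im s)^2/(16\lambda))$. By \eqref{Zb}, these pieces contribute $\cO(e^{-\lambda^3/8})$. On the new vertical segment the Gaussian factor is at most $e^{\lambda/4}$, so this segment contributes at most $B\lambda^2N^{5/2}(CN_0/N)^\lambda$. The constant $C$ does not depend on $\delta_0$. Taking $\delta_0=\delta e^{-\Lambda-1}/C$ proves the lemma.
\end{proof}

We return to the theorem. Let $\mathcal P_\lambda$ be the space of complex polynomials of degree less than $\lambda$ in each of the $m$ variables. Its dimension is $\lambda^m$. Let $\|P\|_2$ be the Euclidean norm of the coefficients of $P$. On $\R^m$, we regard $\overline P$ and $|P|^2$ as polynomials. If $\|P\|_2\leqslant1$, then $\|P\|\leqslant C^\lambda$.

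\step1 \emph{A polynomial that is small in $L^2(\mu)$.}
Fix $\Lambda\geqslant1$, and take $\delta=e^{-\sqrt\Lambda}$ in Lemma \ref{Lkey}. For $P_1,\dots,P_{\lambda^2}\in\mathcal P_\lambda$, put
\[
Q(v,y):=\sum_{j=1}^{\lambda^2}e^{ijv}P_j(y).
\]
There are $\lambda^{m+2}$ coefficients. So we can choose them with $\sum_j\|P_j\|_2^2=1$ and $Q(v_n,y_n)=0$ for $1\leqslant n<\lambda^{m+2}$. For the remaining $n$ we have $v_n\geqslant\sqrt\Lambda$ and $|Q(v_n,y_n)|^2\leqslant\lambda^{m+2}$. Hence
\[
\sum_{n\geqslant1}e^{-\lambda v_n^2}|Q(v_n,y_n)|^2\leqslant\lambda^{m+2}\sum_{n\geqslant\lambda^{m+2}}(n/N)^{-\lambda\sqrt\Lambda}\leqslant C^\lambda e^{-\Lambda\lambda}.
\]
Expand the square, and apply Lemma \ref{Lkey} to $f=P_j\overline{P_k}$ with $\tau=j-k$. This gives
\begin{equation}\label{gram}
\int\sum_{n\geqslant1}e^{-\lambda v_n^2}|Q(v_n,y)|^2\,d\mu(y)\leqslant C^\lambda e^{-\Lambda\lambda}.
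\end{equation}
For fixed $y$, the function $Q(\cdot,y)$ is a trigonometric polynomial of degree at most $\lambda^2$. The points $v_n$ are $C/N$-dense in $[-\pi,\pi]$, and $\lambda^2/N\to0$. By Bernstein's inequality, for large $\lambda$,
\[
\max_{|v_n|\leqslant\pi}|Q(v_n,y)|^2\geqslant\frac14\max_v|Q(v,y)|^2\geqslant\frac14\sum_j|P_j(y)|^2.
\]
At these points the weights in \eqref{gram} are at least $e^{-\pi^2\lambda}$. Therefore $\sum_j\mu(|P_j|^2)\leqslant C^\lambda e^{-\Lambda\lambda}$. Some $P_j$ has $\|P_j\|_2\geqslant1/\lambda$. Since $\Lambda$ was arbitrary, we conclude that for every $\Lambda$ and all large $\lambda$ there is $P\in\mathcal P_\lambda$ with
\begin{equation}\label{small}
\|P\|_2=1,\qquad\mu(|P|^2)\leqslant e^{-\Lambda\lambda}.
\end{equation}

\step2 \emph{From $L^2$ to $L^\infty$.}
For integers $q\geqslant1$, put $\beta_q=\max\{\mu(|P|^{2q}),e^{-\Lambda q\lambda}\}$ and $N=2(q\lambda)^{m+2}$. By Lemma \ref{Lw}(iii),
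\[
\sum_nw\Big(\frac nN\Big)|P(y_n)|^{4q}\leqslant C\sum_{N'\in\{N/2,\,2N\}}\Big(\sum_nw\Big(\frac n{N'}\Big)|P(y_n)|^{2q}\Big)^2.
\]
Apply \eqref{hyp} to the three weighted sums. Each error is at most $B_cC^{q\lambda}e^{-cq\lambda}$. If we choose $c$ large and then $\lambda$ large, this is at most $e^{-2\Lambda q\lambda}$ for all $q$. It follows that $\beta_{2q}\leqslant C(q\lambda)^{m+2}\beta_q^2$. Iterating along $q=2^l$, we get
\begin{equation}\label{sup}
\max_{\supp\mu}|P|^2\leqslant\beta_1\prod_{l\geqslant0}\big(C(2^l\lambda)^{m+2}\big)^{2^{-l-1}}\leqslant C\lambda^{m+2}e^{-\Lambda\lambda}.
\end{equation}

\step3 \emph{The set $\Phi(\omega(x))$ lies in $\supp\mu$.}
Let $y\in[-1,1]^m\setminus\supp\mu$. The polynomial $g(z)=1-|z-y|^2/(4m)$ takes values in $[0,1]$ on the cube, and $g\leqslant\theta$ on $\supp\mu$ for some $0<\theta<1$. Suppose that $g(y_n)\geqslant\sqrt\theta$. Apply \eqref{hyp} to $g^k$ with $k=\lfloor n^\xi\rfloor$, $N=2n$ and $c$ large. This gives $\theta^{k/2}=\cO(n\theta^k)$, which fails for large $n$. So $y$ is not an accumulation point of $(y_n)$.

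\step4 \emph{Pluripolarity.}
By \eqref{small} and \eqref{sup}, there are $P_k\in\mathcal P_{\lambda_k}$ with $\|P_k\|_2=1$ and $|P_k|\leqslant\exp(-2^k\lambda_k)$ on $\supp\mu$. Put
\[
u:=\sum_{k\geqslant1}2^{-k}\lambda_k^{-1}\log|P_k|.
\]
The functions $\lambda_k^{-1}\log|P_k|$ are locally uniformly bounded above on $\C^m$. Their means over the unit torus are bounded below, because each coefficient of $P_k$ is at most $2^{m\lambda_k}$ times its Mahler measure. Thus $u$ is plurisubharmonic and $u\not\equiv-\infty$. It equals $-\infty$ on $\supp\mu$, hence on $\Phi(\omega(x))$.

\step5 \emph{Dimension.}
By Grauert's theorem \cite{Gra}, followed by the map $z\mapsto z/\sqrt{1+|z|^2}$, we may assume that $M$ is an analytic submanifold of the unit ball of a Euclidean space. Suppose that $\dim_H\omega(x)>m-1$. By the projection theorem \cite[Chapter 9]{Mat}, some orthogonal projection $\Phi$ onto $\R^m$ has $\dim_H\Phi(\omega(x))>m-1$.

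Polar subsets of $\C$ have Hausdorff dimension zero, so this is impossible if $m=1$. If $m\geqslant2$, the slicing theorem \cite[Chapter 10]{Mat} provides a family of parallel lines, of positive $(m-1)$-dimensional measure, each meeting $\Phi(\omega(x))$ in a set of positive dimension. Then $u=-\infty$ on all these lines, and so on a subset of $\R^m$ of positive Lebesgue measure. By Fubini's theorem, used one variable at a time, such a set is not pluripolar. This contradiction proves Theorem \ref{T2}.

\subsection{Proof of Theorem \ref{T3}}
Bianchi and He \cite[Theorem 5.1]{BH} show that ergodic measures of positive entropy, for automorphisms of compact K\"ahler surfaces, give no mass to pluripolar sets. They combine Ledrappier--Young theory with a criterion of Dujardin. We need a local, real analytic version, which we prove along the same lines.

Suppose that the entropy on $\omega(x)$ is positive. By the variational principle, $\omega(x)$ carries an ergodic measure $\nu$ of entropy $h>0$. By Ruelle's inequality for $T$ and $T^{-1}$, its exponents satisfy $\chi^s<0<\chi^u$. We use two standard facts.

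\begin{itemize}
\item[(a)] The conditional measures of $\nu$ on the stable and unstable manifolds have pointwise dimensions $h/|\chi^s|$ and $h/\chi^u$ almost everywhere \cite{LY}.

\item[(b)] The map $T$ extends biholomorphically to a neighbourhood of $\omega(x)$ in a complexification of $M$. For $\nu$-almost every $y$, the extension has local stable and unstable discs $D^s(y)$ and $D^u(y)$ \cite{Rue}. Their tangent planes are characterized by exponential contraction, so they are complex lines and the discs are holomorphic. Near $y$, they contain the real stable and unstable arcs. Two unstable discs that meet agree near the common point.
\end{itemize}

Embed $M$ as in Step 5 above. Let $\Phi$ be the orthogonal projection onto the tangent plane at a point of $\supp\nu$. It extends to a holomorphic chart on a complex neighbourhood $\mathcal N$ of that point. By Theorem \ref{T2} with $m=2$, there is a plurisubharmonic function $u$ on $\mathcal N$ that equals $-\infty$ on $\omega(x)\cap\mathcal N$, but not on any open set. We shrink all discs so that they lie in $\mathcal N$.

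By (a), for $\nu$-almost every $y\in\mathcal N$ the set $\omega(x)\cap D^u(y)$ has positive dimension. Hence $u=-\infty$ on $D^u(y)$. By (a) again, there are a stable disc $D$ and a set $Y\subset D$ of positive dimension such that, for each $y\in Y$, the disc $D^u(y)$ is transverse to $D$ and $u=-\infty$ on it.

After shrinking $D$, choose holomorphic coordinates $(z_1,z_2)$ on a polydisc with $|z_2|<1/2$, in which $D=\{z_1=0\}$. Near $y$, the disc $D^u(y)$ is a graph $z_2=\varphi_y(z_1)$ with $\varphi_y(0)=y$. Hausdorff dimension is countably stable, so we may assume that all these graphs are defined over one disc $|z_1|<r$.

By (b) and the identity theorem, distinct graphs are disjoint. Thus $-\log|\varphi_y-\varphi_{y'}|$ is positive and harmonic, and Harnack's inequality gives
\[
|\varphi_y(z_1)-\varphi_{y'}(z_1)|\geqslant|y-y'|^3,\qquad|z_1|\leqslant r/2.
\]
So for each such $z_1$, the set $\{\varphi_y(z_1):y\in Y\}$ has positive dimension. It follows that $u(z_1,\cdot)\equiv-\infty$. Hence $u=-\infty$ on an open set, a contradiction. This proves Theorem \ref{T3}.

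\subsection{Proof of Theorem \ref{T4}}
We use a hierarchy of blocks, as in Grillenberger's strictly ergodic subshifts of positive entropy \cite{Gri}. At each level we make many moments of the blocks almost equal, by the pigeonhole argument known from the Prouhet--Tarry--Escott problem (see \cite{BEK}). A slowly varying weight then cannot tell an arbitrary concatenation of blocks from a periodic one.

Choose $0<\gamma<1/(d+2)$ with $\gamma/(1+2\gamma)>\xi$. Put
\[
L_j=2^j,\qquad\lambda_j=\lceil L_j^\gamma\rceil,\qquad t_j=L_j^{1+2\gamma}.
\]

\step1 \emph{Test functions.}
Split $\Sigma$ into finitely many cylinders $\mathcal Z$, so small that each set $T^i\pi(\mathcal Z)$, $0\leqslant i<r$, lies in the cube $[-1,1]^d$ of an analytic chart defined near that cube. Let $\mathcal G_\lambda$ be the family of functions on $\Sigma$ obtained by multiplying the indicator of some $\mathcal Z$ by a monomial, of degree at most $\lambda$, in the coordinates of some $T^i\pi$. It has at most $C\lambda^d$ elements, all bounded by $1$. There is $\theta<1$ such that $|g(a)-g(a')|\leqslant C\lambda\theta^\ell$ whenever $g\in\mathcal G_\lambda$ and $a,a'\in\Sigma$ agree on $[-\ell,\ell]$.

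Let $f$ be smooth and put $F=f\circ T^i\circ\pi$. By the theorems of Jackson and Bernstein on polynomial approximation, $F$ is uniformly within $\epsilon(\lambda)$ of a linear combination $F_\lambda$ of $\mathcal G_\lambda$. Here $\epsilon(\lambda)=\cO(\lambda^{-\infty})$, and $\epsilon(\lambda)=\cO(e^{-c\lambda})$ for some $c>0$ if $f$ is analytic. The approximating polynomials are bounded on the cubes. So the absolute values of the coefficients of $F_\lambda$ have sum $\cO(C_0^\lambda)$, where $C_0\geqslant1$ depends only on $d$. Put $\eta_j=(eC_0)^{-\lambda_j}$, and choose $\ell_j=\cO(\lambda_j)$ with $L_j\lambda_j\theta^{\ell_j}\leqslant\eta_j$.

\step2 \emph{The subshift.}
Fix a large $j_0$, and let $\mathcal W_{j_0}$ be the set of all words of length $L_{j_0}$. Let $j>j_0$. We sort the concatenations $v$ of two words from $\mathcal W_{j-1}$ into classes, according to the following data: the first $\ell_j$ letters, the last $\ell_j$ letters, and the integer parts of the numbers
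\[
\eta_j^{-1}\sum_{n=0}^{L_j-1}(n/L_j)^k\,g(\sigma^nv^\infty),\qquad0\leqslant k<\lambda_j,\quad g\in\mathcal G_{\lambda_j}.
\]
Here $v^\infty\in\Sigma$ is the periodic repetition of $v$. There are at most $\exp(C\lambda_j^{d+2})$ classes. Let $\mathcal W_j$ be a largest one. Then
\[
\frac{\log\#\mathcal W_j}{L_j}\geqslant\frac{\log\#\mathcal W_{j-1}}{L_{j-1}}-\frac{C\lambda_j^{d+2}}{L_j}.
\]
The losses are summable because $\gamma(d+2)<1$. Their sum is less than $\varepsilon$ if $j_0$ is large.

Let $X_j$ be the subshift formed by all shifts of concatenations of words from $\mathcal W_j$. These subshifts decrease, so the entropy of $X=\bigcap_jX_j$ is the limit of their entropies. It exceeds $\log\kappa-\varepsilon$. Hence $K=\bigcup_{i<r}T^i\pi(X)$ is compact and invariant, with entropy larger than $h-\varepsilon$.

\step3 \emph{Comparison with a periodic orbit.}
Fix $v_j\in\mathcal W_j$, and let $\nu_j$ be the invariant probability measure on the orbit of $v_j^\infty$. Write $L=L_j$ and $\lambda=\lambda_j$. For $a\in\Sigma$, $u\in\R$ and $t\geqslant1$, put
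\[
J_{u,t}(F,a):=\sum_nw\Big(\frac{n-u}t\Big)F(\sigma^na).
\]
Let $a\in X$. Divide it into words from $\mathcal W_j$, and let $a^*$ be obtained by replacing each of them by $v_j$. All these words have the same first and last $\ell_j$ letters. So if $v$ occupies the positions $b,\dots,b+L-1$ of $a$, then $\sigma^{b+n}a$ and $\sigma^nv^\infty$ agree on $[-\ell_j,\ell_j]$ for $0\leqslant n<L$. By the choice of $\mathcal W_j$ and $\ell_j$,
\begin{equation}\label{mom}
\sum_{n=0}^{L-1}(n/L)^k\big(F_\lambda(\sigma^{b+n}a)-F_\lambda(\sigma^{b+n}a^*)\big)=\cO(C_0^\lambda\eta_j)=\cO(e^{-\lambda}),\qquad0\leqslant k<\lambda.
\end{equation}

Let $t_j\leqslant t\leqslant t_{j+1}$. On each block, expand $w((b+n-u)/t)$ in powers of $n/L$ up to order $\lambda-1$. By Lemma \ref{Lw}(i), the $k$-th coefficient is at most $C(C\lambda L/t)^k$, and the remainder is at most $C(C\lambda L/t)^\lambda$. Since $\lambda L/t\to0$, summing \eqref{mom} over the blocks gives
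\[
J_{u,t}(F_\lambda,a)-J_{u,t}(F_\lambda,a^*)=\cO(te^{-\lambda}).
\]
The sequence $F(\sigma^na^*)$ has period $L$. Expand it into $L$ exponentials and use Lemma \ref{Lw}(ii). Since $\sqrt{t/L}\geqslant\lambda/2$, we find $J_{u,t}(F,a^*)=t\nu_j(F)+\cO(tLe^{-c\lambda})$. Altogether, uniformly in $a\in X$ and $u\in\R$,
\begin{equation}\label{level}
t^{-1}J_{u,t}(F,a)=\nu_j(F)+\cO\big(\epsilon(\lambda_j)+L_je^{-c\lambda_j}\big),\qquad t_j\leqslant t\leqslant t_{j+1}.
\end{equation}

\step4 \emph{The rate.}
At $t=t_{j+1}$, the estimate \eqref{level} holds for both $j$ and $j+1$. This bounds $\nu_{j+1}(F)-\nu_j(F)$, so $\nu_j(F)$ converges to a limit $\nu(F)$. In \eqref{level}, $\lambda_j$ is comparable to $t^{\gamma/(1+2\gamma)}$. Hence $t^{-1}J_{u,t}(F,a)-\nu(F)$ is $\cO(t^{-\infty})$ for smooth $f$, and $\cO(\exp(-ct^{\gamma/(1+2\gamma)}))$ for analytic $f$.

Finally, for a point of $K$, split the sum in \eqref{WB} according to the residue of $n$ modulo $r$. This gives $r$ sums $J_{u,N/r}(f\circ T^i\circ\pi,a)$, one for each $0\leqslant i<r$. By Lemma \ref{Lw}(ii), $A_N=N+\cO(Ne^{-c\sqrt N})$. So $\WB_N(f)$ converges uniformly on $K$ to $r^{-1}\sum_i\nu(f\circ T^i\circ\pi)$, at the rates just stated. This proves Theorem \ref{T4}.

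\section{Appendix}

Estimates like those in the first lemma are known, see \cite{TL,TLopt}. We include a short proof.

\begin{lemma}\label{Lw}
There are absolute constants $c,C>0$ with the following properties.
\begin{itemize}
\item[(i)] For $k\geqslant0$ and $n,t>0$, we have $|w^{(k)}|\leqslant C^{k+1}k!^2$ and $|\partial_t^kw(n/t)|\leqslant C^{k+1}k!^2t^{-k}$.
\item[(ii)] For $t\geqslant1$ and $u,\beta\in\R$,
\[
\Big|\sum_{n\in\Z}w\Big(\frac{n-u}t\Big)e^{2\pi in\beta}\Big|\leqslant Cte^{-c\sqrt{t\dist(\beta,\Z)}},\qquad\Big|\sum_{n\in\Z}w\Big(\frac{n-u}t\Big)-t\Big|\leqslant Cte^{-c\sqrt t}.
\]
\item[(iii)] For all $u$, we have $w(u)\leqslant C\big(w(2u)^2+w(u/2)^2\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<u<1$ and $p=u(1-u)$. On the complex disc $|z-u|\leqslant p/10$ we have $|z(1-z)-p|\leqslant p/5$, so $|w(z)|\leqslant C_*e^{-1/(2p)}$. If $u=n/t$, then $n/t'$ lies in this disc whenever $|t'-t|\leqslant pt/20$. Cauchy's estimates and the inequality $p^{-k}e^{-1/(2p)}\leqslant2^kk!$ give (i).

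Integrating by parts and optimizing in $k$, we deduce that $|\widehat w(\eta)|\leqslant Ce^{-c\sqrt{|\eta|}}$. Poisson summation then gives (ii).

For (iii), note that $w(u)\leqslant C_*e^{-1/u}$ and $w(2u)^2\geqslant ce^{-1/u}$ when $0<u\leqslant1/4$. When $1/4\leqslant u\leqslant1$, we have $w(u/2)\geqslant c$.
\end{proof}

The Mellin transform of $w$ may have zeros. The next lemma says that it cannot be too small at three consecutive points.

\begin{lemma}\label{LW}
The function $W(s)=\int_0^1w(u)u^{s-1}du$ is entire, and $W^*(s):=\max_{j=0,1,2}|W(s-j)|$ never vanishes. If $\dist(s,\Z)\geqslant1/2$ and $3/2\leqslant\re s+k\leqslant5/2$ for an integer $k\geqslant0$, then
\[
W^*(s)\geqslant c\,17^{-k}e^{-2\sqrt{|\im s|}},
\]
where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
The function $W$ is entire because $w$ is flat at $0$. We have $u^2(1-u)^2w'=(1-2u)w$. Multiplying by $u^{s-3}$ and integrating by parts gives
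\begin{equation}\label{rec}
(s+1)W(s+1)=2sW(s)-(s-3)W(s-1)-W(s-2).
\end{equation}
Suppose that $W^*(s)=0$. Then $s$ is not real, and \eqref{rec} gives $W(s+l)=0$ for all integers $l\geqslant0$. So the continuous function $w(u)u^{s-1}$ is orthogonal to all polynomials on $[0,1]$, which is absurd.

If $\dist(s,\Z)\geqslant1/2$, then \eqref{rec} also gives $W^*(s+1)\leqslant17W^*(s)$. It remains to treat $k=0$. By continuity and complex conjugation, we may assume that $s=\beta+it$ with $3/2\leqslant\beta\leqslant5/2$ and $t$ large and positive. Substituting $u=e^{-v}$, we obtain
\[
W(s)=\int_0^\infty g(v)e^{-1/v-itv}dv,\qquad g(v)=C_*\exp\Big(-e^v-\beta v+\frac1v-\frac1{1-e^{-v}}\Big).
\]
The function $g$ is holomorphic on $|\im v|<2\pi$, and $g(0)\ne0$. Replace the path by the segment from $0$ to $1-i$, followed by the horizontal ray from $1-i$. The ray contributes $\cO(e^{-t})$. With $v=e^{-i\pi/4}\varrho/\sqrt t$, the segment contributes
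\[
\frac{e^{-i\pi/4}}{\sqrt t}\int_0^{\sqrt{2t}}g\Big(\frac{e^{-i\pi/4}\varrho}{\sqrt t}\Big)\exp\Big(-e^{i\pi/4}\sqrt t\,\big(\varrho+\varrho^{-1}\big)\Big)d\varrho.
\]
The function $\varrho+\varrho^{-1}$ has a unique minimum, at $\varrho=1$, and it is nondegenerate. By Laplace's method, $|W(s)|$ is asymptotic to a positive constant times $t^{-3/4}e^{-\sqrt{2t}}$, uniformly in $\beta$. This exceeds $e^{-2\sqrt t}$ for large $t$.
\end{proof}

\end{document}
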